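# A short proof that $X_{V^G}\cong X_V/G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a simple vertex algebra with a connected nonnegative integer grading, and let $G$ be a finite group of grading-preserving automorphisms. Riesen proved that if $V$ is strongly finitely generated, then $R_{V^G}\to (R_V)^G$ has nilpotent kernel. We give a short, elementary proof, based on one extremal correlation function and the zigzag identity for a representation and its dual. The proof does not need strong finite generation, and it gives an explicit nilpotency exponent.

## 1. Introduction

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple vertex algebra over $\mathbb C$ with $V_0=\mathbb C\mathbf 1$. We write $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$, and $T$ for the translation operator. The grading satisfies $a_{(m)}V_n\subseteq V_{n+\operatorname{wt}a-m-1}$. Let $G$ be a finite group of grading-preserving automorphisms, and put $r=|G|$.

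Let $C_2(V)=\operatorname{span}\{a_{(-2)}b : a,b\in V\}$. The quotient $R_V=V/C_2(V)$ is a Poisson algebra, with product induced by $a_{(-1)}b$ and bracket induced by $a_{(0)}b$ [Z]. The associated variety is $X_V=\operatorname{Spec}(R_V)_{\rm red}$, and $X_V/G=\operatorname{Spec}((R_V)_{\rm red})^G$.

**Theorem 1.** *The canonical Poisson homomorphism $p_G:R_{V^G}\to(R_V)^G$ is surjective and has nilpotent kernel. It induces an isomorphism $X_V/G\cong X_{V^G}$ of reduced Poisson schemes.*

An exponent $N$ with $(\ker p_G)^N=0$ is given in (1) below.

**Previous results.** The isomorphism was conjectured by Lian and Linshaw [LL, Conjecture 13.2]. Miyamoto [M] proved that $C_2$-cofiniteness passes from $V$ to $V^G$ when $G$ is solvable. Particular nonsolvable orbifolds are treated in [X] and [GS]. Riesen [R, Theorem 1.1] proved Theorem 1 for all finite $G$ when $V$ is strongly finitely generated. To my knowledge, that is the only previous proof.

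**What is new.** The proof below rests on two new ideas.

1. We study a single correlation function, chosen to have maximal degree and then the fewest points. It is automatically a polynomial divisible by the Vandermonde determinant. This choice replaces Sections 5 and 6 of [R], which use two filtrations and their comparison, Noether's degree bound, finite generation of $\operatorname{gr}R_{V^G}$, and a nilpotence lemma for differential algebras.

2. We bound the degree of this function by replacing one field with a zigzag of $2r-1$ fields. This replaces the central argument of [R, Section 4], which uses $(r-1)(2r-1)$ auxiliary pairs, a universal module of differential equations, a two-case computation of supports by localization, and the Nullstellensatz.

The removal of the finite generation hypothesis and the explicit exponent are also new.

**What is borrowed.** From [R] I take the subspace $D$ of Section 2, the differential equation in Lemma 2, the use of partially invariant tensors, and the idea of inserting extra fields that collide to the vacuum. The identity in Lemma 3 is Benson's, from Fogarty's proof of the Noether bound [F]. All of these are proved below where needed. Theorem 1 is derived from the vertex algebra axioms and elementary algebra. Section 5 deduces Riesen's second theorem, that strong finite generation passes to $V^G$.

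## 2. Reduction to a degree bound

### Correlation functions

Let $\phi$ be a linear functional on $V$ *of weight $w$*, meaning that $\phi(V_n)=0$ for $n\ne w$. We use two textbook facts [FB, §4.5].

**(C1)** For homogeneous $a_1,\dots,a_n$, the series $\phi(Y(a_1,z_1)\cdots Y(a_n,z_n)\mathbf 1)$ is the expansion in $|z_1|>\dots>|z_n|$ of a rational function
$$\langle a_1\otimes\cdots\otimes a_n\rangle(z_1,\dots,z_n).$$
This function has poles only on the diagonals $z_i=z_j$, is homogeneous of degree $w-\sum_i\operatorname{wt}a_i$, and is unchanged when the pairs $(a_i,z_i)$ are permuted.

We extend the notation linearly. An *$n$-point correlation function* is a function $\langle e\rangle$ with $e\in V_{h_1}\otimes\cdots\otimes V_{h_n}$ and $n\geq 1$.

**(C2)** The Laurent expansion along a diagonal is
$$\langle e\otimes a\otimes b\rangle(\mathbf z,t+s,t)=\sum_m s^{-m-1}\,\langle e\otimes a_{(m)}b\rangle(\mathbf z,t).$$

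We recall the proofs. Multiply the series in (C1) by $\prod_{i<j}(z_i-z_j)^\kappa$ with $\kappa$ large. By locality the result does not depend on the order of the fields. Any field can be placed next to $\mathbf 1$, so no negative powers occur. The result is homogeneous, hence a polynomial. This gives (C1).

For (C2), the power series $\Psi(z,t)=(z-t)^\kappa Y(a,z)Y(b,t)\mathbf 1$ satisfies $(\partial_z+\partial_t)\Psi=T\Psi$. Hence
$$\Psi(t+s,t)=e^{tT}\Psi(s,0)=s^\kappa\, Y(Y(a,s)b,t)\mathbf 1 .$$
Now apply the remaining fields and $\phi$, and multiply by the remaining locality factors.

### Dual representations

Simplicity is used only in the following lemma.

**Lemma 1.** *Let $U\subseteq V_h$ be an irreducible $G$-submodule with basis $(u_\alpha)$. There are a weight $h'$ and vectors $u^\alpha\in V_{h'}$ such that, with $\ell=h+h'$,*
$$\gamma=\sum_\alpha u_\alpha\otimes u^\alpha\ \text{ is $G$-invariant},\qquad (u^\alpha)_{(\ell-1)}u_\beta=\delta_{\alpha\beta}\mathbf 1 .$$

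*Proof.* Fix $0\ne u\in U$. The vectors $T^j(a_1)_{(m_1)}\cdots(a_n)_{(m_n)}u$, with $j\ge0$, $n\geq1$ and the $a_i$ homogeneous, span a nonzero ideal, so they span $V$. Since $T$ raises weight, one of them with $j=0$ is a nonzero element of $V_0$.

Take $\phi$ to be the projection $V\to V_0=\mathbb C$. Then $\langle a_1\otimes\cdots\otimes a_n\otimes u\rangle\ne0$. Merging the first $n$ points by (C2) gives a homogeneous $a$, of some weight $h'$, with $\langle a\otimes u\rangle\ne0$. By (C2) again, $a_{(h+h'-1)}u\neq0$.

Thus the $G$-map $V_{h'}\to U^*$, $a\mapsto a_{(h+h'-1)}|_U$, is nonzero. It is surjective because $U^*$ is irreducible. Let the $u^\alpha$ be the images of the dual basis under an equivariant section. ∎

Only finitely many isomorphism classes of irreducible $G$-modules occur in $V$. For each class, fix one copy $U$ inside a weight space, together with the data of Lemma 1. Let $L\ge1$ be an integer bounding the resulting numbers $\ell$. Put
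$$N=2^{4r+2}r^2L,\qquad D=\operatorname{span}\{b_{(-2)}v: b\in V^G,\ v\in V\}.\tag{1}$$
The subspace $D$ is graded. Averaging over $G$ shows that $D\cap V^G=C_2(V^G)$.

**Theorem 2.** *If $\phi$ is a functional of any weight $w$ with $\phi(D)=0$, then every nonzero correlation function of $\phi$ has degree less than $N$.*

### Proof of Theorem 1 from Theorem 2

The map $p_G$ is surjective by averaging, and its kernel is $(V^G\cap C_2(V))/C_2(V^G)$. Since $D\cap V^G=C_2(V^G)$, the equality $(\ker p_G)^N=0$ follows once we show that
$$v=(v_1)_{(-1)}\cdots(v_N)_{(-1)}\mathbf 1\in D\qquad\text{for all }v_1,\dots,v_N\in C_2(V).$$

By linearity, take $v_i=(a_i)_{(-2)}b_i$ with $a_i,b_i\in V$ homogeneous. Suppose $v\notin D$. Choose $\phi$ of weight $w=\sum_i\operatorname{wt}v_i$ with $\phi(D)=0$ and $\phi(v)\ne0$. Then $\langle v_1\otimes\cdots\otimes v_N\rangle\ne0$. By (C2), this function is an iterated Laurent coefficient of
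$$\langle a_1\otimes b_1\otimes\cdots\otimes a_N\otimes b_N\rangle .$$
The latter is therefore nonzero, and its degree is $w-\sum_i(\operatorname{wt}v_i-1)=N$. This contradicts Theorem 2.

Hence $(R_{V^G})_{\rm red}\cong((R_V)^G)_{\rm red}\cong((R_V)_{\rm red})^G$, where the second isomorphism again comes from averaging. These maps are Poisson, since in characteristic zero the nilradical is stable under derivations. ∎

## 3. Differential equations

From now on, $\phi\neq0$ has weight $w$ and $\phi(D)=0$. For a nonempty set $I$ of tensor positions, call a tensor *$I$-invariant* if it is fixed by $G$ acting diagonally in the positions of $I$ and trivially in the others.

**Lemma 2.** *Let $e$ be $I$-invariant. Let $\Delta$ be a polynomial of degree less than $q$ such that $\Delta\langle e\rangle$ is a polynomial. Then*
$$\Big(\sum_{i\in I}\partial_{z_i}\Big)^q\big(\Delta\langle e\rangle\big)=0 .$$

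*Proof.* For $b\in V^G$ and $j\ge0$ we have $b_{(-2-j)}V=(T^jb)_{(-2)}V\subseteq D$. So $\phi(Y(b,t)v)$ contains no positive power of $t$, for any $v\in V$. By (C1), every rational function $\langle b\otimes e'\rangle(t,\mathbf z)$ with $b\in V^G$ therefore has degree at most $0$ in $t$.

We may assume that $I=\{1,\dots,m\}$. Put $z_m=t$ and $z_i=t+s_i$ for $i<m$. In these coordinates $\partial_t=\sum_{i\in I}\partial_{z_i}$. Expand $\langle e\rangle$ successively in $s_{m-1},\dots,s_1$. By (C2), each coefficient has the form $\langle(\mu\otimes\mathrm{id})e\rangle(t,z_{m+1},\dots)$, where
$$\mu(a_1\otimes\cdots\otimes a_m)=(a_1)_{(j_1)}\cdots(a_{m-1})_{(j_{m-1})}a_m .$$
The map $\mu$ is equivariant, so it sends invariant tensors into $V^G$. Thus every coefficient has degree at most $0$ in $t$. It follows that the polynomial $\Delta\langle e\rangle$ has degree less than $q$ in $t$. ∎

Define
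$$\Pi(p_1,\dots,p_r)=\prod_{\varnothing\ne I\subseteq\{1,\dots,r\}}\ \sum_{i\in I}p_i .$$
This polynomial is homogeneous of degree $M=2^r-1$, and $\Pi(1,\dots,1)\ne0$.

**Lemma 3.** *Let $W=V_{h_1}\otimes\cdots\otimes V_{h_n}$. Let $\Delta$ be a polynomial of degree less than $q$ such that $\Delta\langle e\rangle$ is a polynomial for all $e\in W$. Then for every $e\in W$ and any $r$ distinct variables $x_1,\dots,x_r$ among the $z_i$,*
$$\Pi(\partial_{x_1},\dots,\partial_{x_r})^q\big(\Delta\langle e\rangle\big)=0 .$$

*Proof.* Label the $r$ chosen positions by the elements of $G$, and write $\sigma^{[g]}$ for the action of $\sigma\in G$ in position $g$. Then
$$\sum_{\sigma\in G}\ \prod_{g\in G}\Big(1-(\sigma g^{-1})^{[g]}\Big)e=0,$$
because the factor with $g=\sigma$ vanishes. Expanding the product gives
$$r\,e=\sum_{\varnothing\ne I\subseteq G}(-1)^{|I|+1}e_I,\qquad e_I=\sum_{\sigma\in G}\ \prod_{g\in I}(\sigma g^{-1})^{[g]}e\ \in W.$$
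Each $e_I$ is $I$-invariant, so Lemma 2 applies to each term. ∎

We extract degree bounds from these equations by looking at leading terms.

**Lemma 4.** *Let $P(p_1,\dots,p_n)$ and $F(z_1,\dots,z_n)$ be nonzero polynomials over a field of characteristic zero. Fix a lexicographic order on exponents. Let $p^\lambda$ be the smallest monomial of $P$, and $z^\nu$ the largest monomial of $F$. If $\lambda_i\le\nu_i$ for all $i$, then $P(\partial)F\ne0$.*

*Proof.* Only this pair of monomials contributes to the coefficient of $z^{\nu-\lambda}$ in $P(\partial)F$, and its contribution is nonzero. ∎

## 4. Proof of Theorem 2

Every nonzero correlation function has degree at most $w$. Let $d$ be the largest degree that occurs. In a correlation function of degree $d-c$, the coefficient of $s^{-j}$ in (C2) is a correlation function of degree $d-c+j$, so it vanishes for $j>c$. This proves:

$(*)$ *A correlation function of degree $d-c$ has a pole of order at most $c$ along each diagonal.*

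In particular, all correlation functions of degree $d$ are polynomials. Among the nonzero ones, choose
$$f=\langle a_1\otimes\cdots\otimes a_k\rangle(z_1,\dots,z_k)$$
with $k\ge1$ minimal. By multilinearity, we may assume that each $a_i$ lies in an irreducible $G$-submodule of a weight space. We bound first $k$, and then the degree of $f$ in each variable.

### Step 1. The number of points

By (C2), the restriction of $f$ to a diagonal is a $(k-1)$-point correlation function of degree $d$. It vanishes by the minimality of $k$. So $f$ is divisible by $\prod_{i<j}(z_i-z_j)$. In the lexicographic order with $z_1>\dots>z_k$, the largest monomial of $f$ is therefore divisible by $z_1^{k-1}z_2^{k-2}\cdots z_{k-1}$.

Suppose that $k\ge r+M$. Then this monomial is divisible by $(z_1\cdots z_r)^M$, and Lemma 4 gives $\Pi(\partial_{z_1},\dots,\partial_{z_r})f\ne0$. This contradicts Lemma 3 with $\Delta=1$ and $q=1$. Hence
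$$k<r+M.\tag{2}$$

### Step 2. The degree in each variable

Put $q=2^{2r+1}rL$. We claim that
$$\deg_{z_i}f<rqM\qquad(1\le i\le k).\tag{3}$$
By the symmetry in (C1), it suffices to treat $i=1$.

**The zigzag.** Write $a_1=\iota(u)$, where $u$ lies in one of the fixed irreducible modules $U\subseteq V_h$ and $\iota:U\to V_{\operatorname{wt}a_1}$ is equivariant. Take $\gamma\in U\otimes V_{h'}$ and $\ell=h+h'$ from Lemma 1, and set
$$e=(\iota\otimes\mathrm{id})\big(\gamma^{\otimes(r-1)}\otimes u\big)\otimes a_2\otimes\cdots\otimes a_k,$$
where $\iota$ acts on the first tensor factor only. Name the variables of $\langle e\rangle$, in order,
$$x_1,\ y_1,\ x_2,\ y_2,\ \dots,\ x_{r-1},\ y_{r-1},\ x_r,\ z_2,\dots,z_k .$$
By (2), their number is $n=k+2r-2\le2^{r+1}$. We will pair these positions in two ways: $e$ is invariant in each pair $(x_i,y_i)$, while each pair $(y_i,x_{i+1})$ can be collided to the vacuum.

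**Clearing denominators.** Let $W$ be the tensor product of weight spaces that contains $e$, and put $c=(r-1)\ell$. The correlation function of any tensor in $W$ has degree $d-c$. By $(*)$, its poles have order at most $c$. Along $y_i=x_{i+1}$ the order is at most $\ell$, because $a_{(m)}b=0$ for $a\in V_{h'}$, $b\in V_h$ and $m\ge\ell$.

All these poles are therefore cleared by
$$\Delta=\Delta'\cdot\prod_{i=1}^{r-1}(y_i-x_{i+1})^\ell,$$
where $\Delta'$ is the product of the $c$-th powers of the differences of all other pairs of variables. We have $\deg\Delta\le c\binom n2<q$. Put $F=\Delta\langle e\rangle$.

**Colliding the pairs $(y_i,x_{i+1})$.** Let a bar denote the substitution $y_i=x_{i+1}$ for $1\le i<r$. No factor of $\Delta'$ vanishes identically under it, so $\overline{\Delta'}\ne0$.

By (C2), multiplying by $(y_i-x_{i+1})^\ell$ and setting $y_i=x_{i+1}$ replaces the adjacent factors $u^\alpha\otimes u_\beta$ by $(u^\alpha)_{(\ell-1)}u_\beta=\delta_{\alpha\beta}\mathbf 1$. A factor $\mathbf 1$ can be deleted, since $Y(\mathbf 1,z)=\mathrm{id}$. These contractions turn $\gamma^{\otimes(r-1)}\otimes u$ into $u$; this is the zigzag identity. Hence
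$$\overline F=\overline{\Delta'}\cdot f(x_1,z_2,\dots,z_k).\tag{4}$$

**An equation that survives the collision.** Put $\tau_i=\partial_{x_i}+\partial_{y_i}$. Since $e$ is invariant in each pair $(x_i,y_i)$, Lemmas 2 and 3 give
$$\tau_i^{\,q}F=0\quad(1\le i<r),\qquad \Pi(\partial_{x_1},\dots,\partial_{x_r})^qF=0.\tag{5}$$
For $1\le i\le r$, let $\eta_i$ be the sum of the first $2i-1$ partial derivatives. It can be grouped in two ways:
$$\begin{aligned}\eta_i&=\tau_1+\dots+\tau_{i-1}+\partial_{x_i}\\&=\partial_{x_1}+(\partial_{y_1}+\partial_{x_2})+\dots+(\partial_{y_{i-1}}+\partial_{x_i}).\end{aligned}$$

The first grouping shows that
$$\Pi(\eta_1,\dots,\eta_r)=\Pi(\partial_{x_1},\dots,\partial_{x_r})+\sum_{i=1}^{r-1}\Theta_i\tau_i$$
for some constant-coefficient operators $\Theta_i$. This is a sum of $r$ commuting operators, and by (5) the $q$-th power of each kills $F$. Therefore $\Pi(\eta_1,\dots,\eta_r)^{rq}F=0$.

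The second grouping and the chain rule give $\overline{\eta_iH}=(\partial_{x_1}+\dots+\partial_{x_i})\overline H$ for every polynomial $H$. Consequently
$$P(\partial_{x_1},\dots,\partial_{x_r})\,\overline F=0,\qquad P=\Pi(p_1,\ p_1+p_2,\ \dots,\ p_1+\dots+p_r)^{rq}.\tag{6}$$

**Leading terms.** Regard $\overline F$ as a polynomial in $x_1,\dots,x_r$ over $\mathbb C(z_2,\dots,z_k)$, and use the lexicographic order with $x_r>\dots>x_1$. The polynomial $P$ is homogeneous of degree $rqM$, and it contains $p_1^{rqM}$ with coefficient $\Pi(1,\dots,1)^{rq}\ne0$. So $p_1^{rqM}$ is its smallest monomial.

By (4), $\overline F\neq0$, and the exponent of $x_1$ in its largest monomial is at least $\deg_{z_1}f$. If $\deg_{z_1}f\ge rqM$, then Lemma 4 contradicts (6). This proves (3).

### Conclusion

By (2) and (3),
$$d<k\cdot rqM<2^{r+1}\cdot r\cdot2^{2r+1}rL\cdot2^r=N .$$
This proves Theorem 2, and with it Theorem 1. ∎

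## 5. Strong finite generation

Theorem 2 also gives the finiteness results of [R]. This section is not used in the proof of Theorem 1.

**Corollary** (Riesen). *If $V$ is strongly finitely generated, then so is $V^G$. If $V$ is $C_2$-cofinite, then so is $V^G$.*

*Proof.* Let $E_j$ be the span of the vectors $(a_1)_{(-1-n_1)}\cdots(a_k)_{(-1-n_k)}v$ with $a_i,v\in V$, $n_i\ge0$ and $\sum n_i\ge j$. We use the following results of Li [Li, §§2–4].

- One has $E_1=C_2(V)$ and $(E_i)_{(-1)}E_j\subseteq E_{i+j}$.
- The algebra $A=\bigoplus_{j\ge0}E_j/E_{j+1}$ is commutative and associative, and $T$ induces a derivation of degree $1$ on it. As a differential algebra, $A$ is generated by $A_0=R_V$.
- A connected nonnegatively graded vertex algebra $V'$ is strongly finitely generated if and only if $R_{V'}$ is finitely generated.

For homogeneous entries, the value of a functional $\phi$ of weight $w$ on the spanning vector above is a coefficient of total degree $\sum n_i$ in the expansion of $\langle a_1\otimes\cdots\otimes a_k\otimes v\rangle$. So Theorem 2 gives $E_N\subseteq D$, and hence $V^G\cap E_N\subseteq C_2(V^G)$.

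The images of the spaces $V^G\cap E_j$ therefore form a finite multiplicative filtration of $R_{V^G}$. By averaging, its associated graded algebra is a quotient of $(A/A_{\ge N})^G$.

If $R_V$ is finitely generated, then so is $A/A_{\ge N}$: it is generated by the derivatives of order less than $N$ of the generators of $R_V$. By the Hilbert–Noether theorem, $(A/A_{\ge N})^G$ is finitely generated. Hence so is $\operatorname{gr}R_{V^G}$. Since the filtration is finite, lifts of its homogeneous generators generate $R_{V^G}$.

If $R_V$ is finite-dimensional, then so is $A/A_{\ge N}$, and hence so is $R_{V^G}$. ∎
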